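# Sharp thresholds for spot support screening under arbitrary volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak a spot regression coefficient can be and still be retained in a list of $d$ out of $p$ covariates, given $n$ high-frequency increments. At most $s$ coefficients are active at a time, and their paths are $\alpha$-Hölder. The covariance matrix of the covariates may be dense, may depend on the past, and may change arbitrarily between sampling intervals. Below a critical sparsity, retention obeys a zero–one law at an explicit multiple of $\{(\sqrt{\log(p/d)}+\sqrt{\log s})^2/n\}^{\alpha/(2\alpha+1)}$. Above it, and for $p\ge n^3$, the boundary has order $(s\varepsilon_n^2)^{1\wedge(\alpha+1/2)}$, where $\varepsilon_n\asymp(\log p/n)^{\alpha/(2\alpha+1)}$, and no list of size $o(p)$ lowers this order. The same analysis gives the minimax rates for spot and integrated coefficients. At $\alpha=1/2$ the sparsity term is determined up to a factor $\log n$. The upper bounds are attained in polynomial time by instruments that balance the covariates over several time scales and never estimate their covariance matrix.

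**MSC.** Primary 62G08, 62J05. Secondary 62C20, 60G44.

**Keywords.** Continuous-time regression, variable screening, sharp threshold, integrated beta, exponential weights.

## 1. Introduction

Intraday returns allow one to ask which of many candidate factors drive a response at a given instant. Only a short stretch of data is informative about that instant, and the candidates may far outnumber the observations. Zhu [26] formulated this task as spot support screening: produce a list that contains the support of the spot regression coefficient. Let $\varepsilon_n\asymp(\log p/n)^{\alpha/(2\alpha+1)}$. When the whole covariance process is $\alpha$-smooth, Zhu's procedure retains coefficients larger than a multiple of $s\log(e+s)\,\varepsilon_n$, and no procedure retains those below a multiple of $\varepsilon_n$. This leaves open where the boundary lies, and whether volatility has to be smooth when the target is a regression coefficient. We answer both questions in a model that imposes smoothness on the coefficient alone.

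High-frequency regression in fixed dimension is developed in [2, 21, 1]. In high dimension, the closest estimation results are those of Kim, Oh and Shin [16] and Shin and Kim [24]. For exactly sparse diffusion coefficients, their maximum-norm bounds are of order $sn^{-1/4}$ (spot) and $s^2n^{-1/2}$ (integrated) or larger, up to powers of $\log p$. They require Hölder continuous volatility and a precision matrix with bounded column sums. Kolokolov and Yu [18] select a fixed number of regressors over the whole interval. For discrete-time varying coefficient models, see [17] for quadratic risk and [7] for pointwise inference.

Sure screening goes back to Fan and Lv [11]. Sharp selection thresholds involving a sum of two square-root logarithms are known for static models with independent coordinates [13, 4]. Exact constants for detecting a Hölder signal at a point are obtained with the kernel $(1-|t|^\alpha)_+$ [20, 10]. Both forms appear in our threshold.

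The obstacle to combining them is the correlation among covariates. Debiasing [25, 15] removes its effect by inverting a covariance matrix. If that matrix changes arbitrarily at every step, there is nothing stable to invert. Moreover, small movements of the other $s-1$ coefficients can align with the changing correlations and bias the coordinate of interest.

Our first contribution is a debiasing procedure for this setting. It uses predictable weights, an idea due to Deshpande and coauthors [9, 8], whose high-dimensional results concern stationary time series and batched designs. Our weights are produced by exponential weighting [6], with one forecaster for each dyadic time scale, in the spirit of online chaining [12]. They control the bias over a class of regression functions, as the weights of Hirshberg and Wager [14] do for independent data. Their variance is asymptotically no larger than that of an oracle who knows the covariance path.

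Our second contribution is the exact screening threshold. With residual variance at most one, sparse eigenvalues at least $\phi$, and Hölder constant $L$, it is

$$
a_n^*=\left\{\frac{(\alpha+1)(2\alpha+1)}{2\alpha^2}\,\frac{L^{1/\alpha}\Lambda}{\phi\, n}\right\}^{\alpha/(2\alpha+1)},\qquad \Lambda=\Big(\sqrt{\log(p/d)}+\sqrt{\log s}\Big)^2. \tag{1}
$$

Coefficients above $(1+\zeta)a_n^*$ are retained with probability tending to one. At $(1-\zeta)a_n^*$, the worst-case retention probability of every list tends to zero. Thus, up to a polynomially large sparsity, dependence among the covariates and roughness of their volatility cost nothing beyond $\phi$.

Finally, we find the sparsity at which this stops being true. We construct models in which a covariate has a constant coefficient of order $(s\varepsilon_n^2)^{1\wedge(\alpha+1/2)}$ all day, while the data are indistinguishable from independent Brownian motions. The construction repeats the static lower bound of [23, 5] on many short overlapping blocks, and our procedure matches it. At $\alpha=1/2$, for example, the minimax rates are $(\log p/n)^{1/4}+s(\log p/n)^{1/2}$ for the spot coefficient and $s(\log p/n)^{1/2}$ for the integrated coefficient, up to a factor $\log n$ in the terms containing $s$.

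Section 2 describes the model and the procedure, Section 3 states the results, and Section 4 concludes. The proofs are in the Supplement.

We write $\ell=\log p$, $e_j$ for the $j$th coordinate vector, $\|v\|_0$ for the number of nonzero entries of $v$, and $\|M\|_{\max}$ for the largest absolute entry of $M$. The parameters $\alpha,L,K,\phi$ are fixed, and $p,s,d,q$ may depend on $n$. Constants $C,c>0$ may depend on the fixed parameters. Constants $C_\theta$ may also depend on the tuning constant $\theta$.

## 2. Model and screening procedures

### 2.1. Model and spot targets

A response $Y$ and an $\mathbb R^p$-valued covariate process $X$ are observed at $t_i=i/n$, $i=0,\dots,n$. They satisfy

$$
dY_t=\beta_t^\top dX_t+dU_t,\qquad \langle X,U\rangle=0,\qquad d\langle X\rangle_t=C_t\,dt,
$$

where $\beta$ is adapted. Until Proposition 2, $X$ and $U$ are continuous martingales. With $I_i=(t_{i-1},t_i]$, let $x_i$, $y_i$ and $\xi_i$ be $\sqrt n$ times the increments of $X$, $Y$ and $U$ over $I_i$.

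Fix $\tau\in(0,1)$. The regression support is $S_\tau=\operatorname{supp}(\beta_\tau)$, and its strong part is

$$
S_\tau(a)=\{j:|\beta_{j,\tau}|\ge a\}.
$$

We aim to retain $S_\tau(a)$. Under the beta-min condition $S_\tau(a)=S_\tau$, this is sure screening of the regression support. We also estimate the path $\beta$ and its integral.

The results involve two rates,

$$
\varepsilon_n=L^{1/(2\alpha+1)}(\ell/n)^{\alpha/(2\alpha+1)},\qquad \delta_n=(s\varepsilon_n^2)^{1\wedge(\alpha+1/2)}.
$$

The first satisfies $L(k/n)^\alpha=\sqrt{\ell/k}=\varepsilon_n$ at $k=\ell/\varepsilon_n^2$. Put $\delta_n^+=\delta_n$ if $\alpha\ne1/2$, and $\delta_n^+=\delta_n\log(1/\delta_n)$ if $\alpha=1/2$. Let $q$ be the order of the sparse eigenvalue condition in Assumption 1 below. Throughout we assume

$$
p\ge n,\qquad s\ge1,\qquad s\varepsilon_n^2\to0,\qquad q/s\to\infty .
$$

### 2.2. Balancing instruments and screening procedures

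Fix a small constant $\theta>0$. Let $m=\lceil s\ell\rceil$, and let $J$ be the largest integer with $k:=2^Jm\le\theta\ell/\varepsilon_n^2$. Divide $\{1,\dots,n\}$ into consecutive windows $W$ with $k\le|W|\le2k$. Bisect each window $J$ times, as evenly as possible. After $l$ bisections this gives a partition $\mathcal B_l$ of $W$ into $2^l$ blocks, with lengths between $2^{-l}k$ and $2^{1-l}k$. We identify a set of indices with the time interval it spans.

For $0\le l\le J$, define

$$
\eta_l=\sqrt{2^l\ell/k},\qquad A_l=s\varepsilon_n2^{-l\alpha},\qquad r_n=\sum_{l=0}^JA_l(\eta_l+q^{-1/2}),\qquad R_l=\theta A_l/r_n .
$$

Since $2^J\asymp(s\varepsilon_n^2)^{-1}$ for fixed $\theta$, summing the geometric series gives

$$
r_n\asymp\delta_n^++s\varepsilon_n/\sqrt q. \tag{2}
$$

Let $\Psi(z)=\log(p^{-1}\sum_{a=1}^p\cosh z_a)$ for $z\in\mathbb R^p$.

**Algorithm 1 (Multiscale balancing).** On each window $W$:

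1. Compute a Lasso estimate $\hat b$ by minimizing $(2|W|)^{-1}\sum_{i\in W}(y_i-x_i^\top b)^2+\lambda_0\|b\|_1$, with $\lambda_0=4(K+5)\eta_0$.

2. For each coordinate $j$, pass through $i\in W$ in increasing order. Let $G_{l,i}$ be the sum of $g_{i'}$ over the indices $i'<i$ in the block of $\mathcal B_l$ that contains $i$. Set
$$
u_i=\sum_{l=0}^JR_l\nabla\Psi(\eta_lG_{l,i}),\qquad w_{ij}=u_i^\top x_i,\qquad g_i=e_j-w_{ij}x_i .
$$

3. Return $\hat\beta_{W,j}=\hat b_j+|W|^{-1}\sum_{i\in W}w_{ij}(y_i-x_i^\top\hat b)$.

An oracle would take $u_i=C_{t_{i-1}}^{-1}e_j$, so that the imbalance $g_i$ has mean close to zero. The algorithm instead pushes against the imbalance accumulated so far at each scale. The quantity $A_l$ is the order of the $\ell_1$ movement of $\beta$ over a block of level $l$.

Set $\hat\beta_t=\hat\beta_W$ for $t\in W$, and $\hat I=\int_0^1\hat\beta_t\,dt$. For screening at $\tau$, define

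$$
f(t)=(a_n^*-L|t-\tau|^\alpha)_+,\qquad \bar f(t)=\inf_{u\in W}f(u)\ \ (t\in W),\qquad T_j=\int_0^1\bar f(t)\hat\beta_{j,t}\,dt .
$$

The list $\hat S(d)$ consists of the $d$ coordinates with the largest $|T_j|$.

**Remark 1.** Apart from the Lasso fits, the computation takes $O(np\log n)$ operations per coordinate. No matrix is inverted.

## 3. Theoretical results

We first give uniform bounds for the estimated coefficients, then the screening guarantees, and then the matching lower bounds.

### 3.1. Spot and integrated coefficients

Fix $K\ge2$, $\phi\in(0,1/2]$, $L>0$ and $\alpha\in(0,1]$. Let $\gamma_n$ satisfy $1+1/\ell\le\gamma_n\le K$. The following conditions hold almost surely.

**Assumption 1.** We have $\max_aC_{aa,t}\le K$ and $d\langle U\rangle_t/dt\le1$. For each $i$ there is an $\mathcal F_{t_{i-1}}$-measurable matrix $\Gamma_i\succeq0$ such that

$$
\Gamma_i\preceq C_t\preceq\gamma_n\Gamma_i\quad(t\in I_i),\qquad v^\top\Gamma_iv\ge\phi\|v\|_2^2\quad(\|v\|_0\le q).
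$$

This restricts the variation of $C_t$ only within a single sampling interval. The matrices $\Gamma_i$ and $\Gamma_{i+1}$ need not be related, and their largest eigenvalues may be of order $p$. The bound on the residual variance fixes the units of $Y$.

**Assumption 2.** For all $0\le u\le t\le1$,

$$
\|\beta_t\|_0\le s,\qquad \|\beta_t-\beta_u\|_\infty\le L(t-u)^\alpha,\qquad (\beta_t-\beta_u)^\top C_t(\beta_t-\beta_u)\le KsL^2(t-u)^{2\alpha}.
$$

The last inequality follows from the first two when the $2s$-sparse eigenvalues of $C_t$ are at most $K/2$. The support may change over time.

Let $\mathcal P_n$ be the class of models satisfying both assumptions. It neither contains nor is contained in the class of [26], which constrains the covariance path and not the coefficient path. Write $\bar\beta_W$ for the time average of $\beta$ over $W$.

**Proposition 1.** *Let $\theta$ be sufficiently small and $n$ sufficiently large. For each model in $\mathcal P_n$ there is an event $\mathcal E$ of probability at least $1-C/p$ with the following properties.*

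*(a) On $\mathcal E$, for all $W$ and $j$,*

$$
\Big|\hat\beta_{W,j}-\bar\beta_{W,j}-\frac1{|W|}\sum_{i\in W}w_{ij}\xi_i\Big|\le C_\theta r_n .
$$

*(b) Let $\lambda_i$ be deterministic and constant on each window, with $|\lambda_i|\le2\eta_0$, and suppose $\lambda_i=0$ whenever $t_{i-1}<t$. With $V=\gamma_n\phi^{-1}(1+C\theta)$, for every $j$ and $x>0$,*

$$
\mathbb P\Big(\Big\{\Big|\sum_i\lambda_iw_{ij}\xi_i\Big|\ge x+\frac V2\sum_i\lambda_i^2\Big\}\cap\mathcal E\ \Big|\ \mathcal F_t\Big)\le2e^{-x}.
$$

Part (b) rests on a bound for the window average of $u_i^\top\Gamma_iu_i$. When the $\Gamma_i$ are invertible, the proof bounds this average by that of $(\Gamma_i^{-1})_{jj}$ plus $C\theta$, which is the oracle variance up to $C\theta$.

**Theorem 1.** *Under the conditions of Proposition 1, uniformly over $\mathcal P_n$,*

$$
\mathbb P\Big\{\sup_{t}\|\hat\beta_t-\beta_t\|_\infty>C_\theta(\varepsilon_n+r_n)\Big\}\le C/p .
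$$

*For every $j$ and $1\le x\le4\ell$,*

$$
\mathbb P\Big\{\Big|\hat I_j-\int_0^1\beta_{j,t}\,dt\Big|>C_\theta\big(\sqrt{x/n}+r_n\big)\Big\}\le2e^{-x}+C/p .
$$

By (2), $r_n\asymp\delta_n^+$ when $q\ge\varepsilon_n^{-2}$. For the spot bound, $q\ge s^2$ already makes the second term in (2) harmless.

### 3.2. Regression-support screening

**Theorem 2.** *The following statements hold uniformly over $\mathcal P_n$.*

*(a) Suppose that*

$$
\gamma_n\to1,\qquad d/s\to\infty,\qquad \liminf\frac{\log(p/d)}{\log p}>0, \tag{3}
$$

*and that $\delta_n^+=o(\varepsilon_n)$ and $q/s^2\to\infty$. For every $\zeta\in(0,1)$ and all sufficiently small $\theta$,*

$$
\mathbb P\{S_\tau((1+\zeta)a_n^*)\subseteq\hat S(d)\}\to1 .
$$

*(b) Under the conditions of Proposition 1, let $a\ge C_\theta(\varepsilon_n+r_n)$. With probability at least $1-C/p$, simultaneously for all $\tau$, the $s$ largest values of $|\hat\beta_{j,\tau}|$ include all coordinates in $S_\tau(a)$.*

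Neither part places a lower bound on the remaining active coefficients. Both extend to processes with drift and with the finite-variation jumps considered in [26].

**Proposition 2.** *Let $Z=(X^\top,Y)^\top$ have the form $Z_t=Z_0+Z_t^c+\int_0^tb_u\,du+\sum_{u\le t}\Delta Z_u$. Suppose that $Z^c$ belongs to $\mathcal P_n$, that $d\langle Y^c\rangle_t/dt\le K$, and that $\|b_t\|_\infty\le b_0$. Suppose also that the jump compensator $dt\,F_t(dz)$ satisfies $\int(\|z\|_\infty^r\wedge1)F_t(dz)\le K$ for some $r\in[0,1]$. Clip each entry of the normalized increments at $\pm\sqrt{8K\ell}$, and run Algorithm 1 with $q\le\varepsilon_n^{-2}$. If*

$$
\sqrt{qs}\,\kappa_n=o(\varepsilon_n),\qquad\text{where } \kappa_n=(\ell/n)^{1-r/2}+b_0(\ell/n)^{1/2},
$$

*then Theorem 2(a) remains valid. Theorem 2(b) remains valid for fixed $\tau$, with probability tending to one.*

### 3.3. List-size minimax lower bounds

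Define the best worst-case retention probability

$$
\Pi_n(a,d)=\sup_{\hat S:\,|\hat S|\le d}\ \inf_{\mathcal P_n}\ \mathbb P\{S_\tau(a)\subseteq\hat S\},
$$

where the supremum is over all measurable lists. Define $\Pi_n^{\min}(a,d)$ in the same way, with the infimum restricted to models satisfying $S_\tau(a)=S_\tau$. Then $\Pi_n\le\Pi_n^{\min}$.

**Theorem 3.** *If $d\ge s$ and $\liminf\log(p/d)/\log p>0$, then $\Pi_n^{\min}((1-\zeta)a_n^*,d)\to0$ for every $\zeta\in(0,1)$.*

The next result describes a second obstruction, which a longer list does not remove.

**Theorem 4.** *Let $p\ge n^3$ and $s\ge3$. There is $c>0$ such that the following hold for $0<a\le c\delta_n$.*

*(a) For each $j$ there is a mixture of models in $\mathcal P_n$, each with $\beta_{j,t}=a$ for all $t$, under which the observed increments are within total variation distance $Cp^{-1/24}$ of those of a standard Brownian motion in $\mathbb R^{p+1}$. Consequently, $\Pi_n(a,d)\to0$ whenever $d=o(p)$.*

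*(b) If $\alpha\le1/2$, $s\delta_n^2\le1$ and $d\le\sqrt p$, then $\Pi_n^{\min}(a,d)\to0$.*

For $\alpha\ge1/2$, the covariance entries of the models in (a) are themselves $\alpha$-Hölder. In that range, assuming equally smooth volatility would not improve the rate.

The rates $\delta_n$ and $\varepsilon_n$ coincide at the critical sparsity

$$
s_n^*=\varepsilon_n^{-\min\{1,\,4\alpha/(2\alpha+1)\}}.
$$

For $\alpha=1/2$ this has order $(n/\log p)^{1/4}$.

**Corollary 1.** *Let $p\ge n^3$, $s\ge3$, $q\ge\varepsilon_n^{-2}$ and $\alpha\neq1/2$.*

*(i) If $s=o(s_n^*)$ and (3) holds, then for every $\zeta\in(0,1)$ both $\Pi_n$ and $\Pi_n^{\min}$ tend to one at $(1+\zeta)a_n^*$ and to zero at $(1-\zeta)a_n^*$.*

*(ii) If $s\ge cs_n^*$ and $s\le d=o(p)$, then $\Pi_n$ tends to one at a large multiple of $\delta_n$ and to zero at a small multiple of $\delta_n$.*

*(iii) The minimax rate in probability is $\varepsilon_n+\delta_n$ for $\beta_\tau$ in maximum norm, and $n^{-1/2}+\delta_n$ for $\int_0^1\beta_{j,t}\,dt$.*

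*For $\alpha=1/2$, the same statements hold with $s\log n=o(s_n^*)$ in (i), and with $\delta_n^+$ in place of $\delta_n$ in the upper bounds.*

In particular, an integrated coefficient can be estimated at rate $n^{-1/2}$ over $\mathcal P_n$ if and only if $\alpha>1/2$ and $s\varepsilon_n^2=O(n^{-1/2})$.

## 4. Conclusions

When only the coefficient path is smooth, spot support screening has two regimes. Below the critical sparsity, the threshold is (1), the same as for independent covariates with constant variance $\phi$. Above it, small coefficients on a changing set of covariates can conceal a larger one, and lengthening the list does not help. One procedure attains both boundaries and the minimax estimation rates.

Several points remain open. At $\alpha=1/2$, a factor of order at most $\log n$ separates the bounds on the sparsity term. Theorem 4 uses $p\ge n^3$ and a support that changes over time, so better rates may be possible with a fixed support. The procedure is tuned with the class parameters, and we have not treated adaptation, microstructure noise, asynchronous sampling or numerical performance.

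---

# Supplement: proofs

Write $\varepsilon=\varepsilon_n$ and $\mathbb E_{i-1}=\mathbb E(\cdot\mid\mathcal F_{t_{i-1}})$. Throughout, $\theta$ is small and $n$ is large. We have

$$
\varepsilon/\sqrt\theta\le\eta_0\le\varepsilon\sqrt{2/\theta},\qquad k/(s\ell)\to\infty .
$$

Call an event *likely* if its probability is at least $1-Cp^{-4}$. There are at most $p^2$ pairs $(W,j)$, so a fixed number of likely events per pair hold together with probability at least $1-C/p$. We repeatedly use the exponential supermartingale bound: for adapted $V_i$ and predictable $b_i$,

$$
\mathbb E_{i-1}e^{V_i}\le e^{b_i}\ \text{ for all } i\quad\Longrightarrow\quad\mathbb P\Big(\sum V_i\ge\sum b_i+x\Big)\le e^{-x}. \tag{S.1}
$$

## S.1. Auxiliary lemmas

**Lemma S.1.** *Let $M,N$ be continuous martingales on $[0,1]$ starting at zero, with quadratic variation densities at most $A^2$ and $A'^2$.*

*(a) $M_1$ is dominated in convex order by $N(0,A^2)$. In particular, $\mathbb EM_1^4\le3A^4$ and $\mathbb E\exp\{M_1^2/(4A^2)\}\le\sqrt2$.*

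*(b) If $\langle M,N\rangle=0$ and $|\lambda|AA'\le1/8$, then*

$$
\mathbb Ee^{\lambda M_1N_1}\le\exp\{\tfrac12\lambda^2A^2A'^2(1+C|\lambda|AA')\}.
$$

*Proof.* The variable $M_1$ is a Brownian motion stopped no later than $A^2$, so (a) follows by optional stopping.

For (b), take $A=A'=1$. By Itô's formula, $\mathbb EM_1N_1=0$ and

$$
\mathbb EM_1^2N_1^2=\mathbb E\int M^2d\langle N\rangle+\mathbb E\int N^2d\langle M\rangle\le1 .
$$

Part (a) and Cauchy–Schwarz give $\mathbb Ee^{|M_1N_1|/4}\le\sqrt2$. Now use $e^z\le1+z+z^2/2+|z|^3e^{|z|}/6$. ∎

We apply the lemma conditionally on $\mathcal F_{t_{i-1}}$, after rescaling $I_i$ to unit length. By (a) and (S.1), normalized increments with a common deterministic bound $A$ have mean square over $W$ at most $8A^2$, except with probability $e^{-k}\le p^{-5}$.

For a block $B$, let $\beta_B$ be the value of $\beta$ at its left endpoint. For $i\in B$,

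$$
y_i=x_i^\top\beta_B+\rho_i(B)+\xi_i,\qquad \rho_i(B)=\sqrt n\int_{I_i}(\beta_t-\beta_B)^\top dX_t .
$$

If $B\in\mathcal B_l$ and $t\in B$, Assumption 2 gives

$$
\|\beta_t-\beta_B\|_\infty\le2^{1-l\alpha}\varepsilon. \tag{S.2}
$$

It also makes the following event likely, for $l=0$ and $l=J$:

$$
\frac1{|W|}\sum_{B\in\mathcal B_l}\sum_{i\in B}\rho_i(B)^2\le Cs\varepsilon^24^{-l\alpha}. \tag{S.3}
$$

The next lemma is the transfer principle of Oliveira [22].

**Lemma S.2.** *Let $M$ be symmetric with $M_{aa}\le K'$. If $v^\top Mv\ge\phi'\|v\|_2^2$ whenever $\|v\|_0\le q'$, where $q'\ge2$ and $\phi'>0$, then for all $v$,*

$$
v^\top Mv\ge\phi'\|v\|_2^2-K'\|v\|_1^2/(q'-1).
$$

*Proof.* Put $M'=M-\phi'I$. Let $\tilde v$ be the average of $q'$ independent vectors, each equal to $\|v\|_1\operatorname{sign}(v_a)e_a$ with probability $|v_a|/\|v\|_1$. Then

$$
0\le\mathbb E\,\tilde v^\top M'\tilde v\le(1-1/q')\,v^\top M'v+K'\|v\|_1^2/q' . \qquad\blacksquare
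$$

**Lemma S.3.** *On a likely event, $\|\hat b-\beta_W\|_1\le Cs\eta_0$.*

*Proof.* Write $\|v\|_W^2=|W|^{-1}\sum_{i\in W}(x_i^\top v)^2$. By Lemma S.1 and (S.1) with $x=5\ell$, it is likely that

$$
\max_a\|e_a\|_W^2\le8K,\qquad \Big\||W|^{-1}\sum_{i\in W}x_i\xi_i\Big\|_\infty\le(K+5)\eta_0=\lambda_0/4 .
$$

We next bound $\|v\|_W$ from below. Let $q_1=C_1s\le q$, with a constant $C_1$ chosen later, and fix a unit vector $v$ with $\|v\|_0\le q_1$. The conditional second moment of $x_i^\top v$ is at least $v^\top\Gamma_iv\ge\phi$, and its fourth moment is at most $3K^2(v^\top\Gamma_iv)^2$. By the Paley–Zygmund inequality, $(x_i^\top v)^2\ge\phi/2$ has conditional probability at least $\pi_0=1/(12K^2)$. Applying (S.1) to the negatives of these indicators gives

$$
\|v\|_W^2\ge\phi\pi_0/4=:4\phi_1
$$

except with probability $e^{-\pi_0k/8}$.

Take a net of the $q_1$-sparse unit vectors, support by support, with mesh $(\phi_1/8Kq_1)^{1/2}$. It has at most $p^{2q_1}$ points. Since $k/(s\ell)\to\infty$, the bound is likely to hold on the whole net. As $\|v\|_W\le\sqrt{8K}\|v\|_1$, we obtain $\|v\|_W^2\ge\phi_1$ for all $q_1$-sparse unit vectors. Lemma S.2 then gives

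$$
\|v\|_W^2\ge\phi_1\|v\|_2^2-8K\|v\|_1^2/(q_1-1)\qquad\text{for all }v. \tag{S.4}
$$

The rest is the usual Lasso argument [3]. For $v=\hat b-\beta_W$, optimality and (S.3) give

$$
\tfrac12\|v\|_W^2\le\tfrac{\lambda_0}2\|v\|_1+\tfrac14\|v\|_W^2+Cs\eta_0^2+\lambda_0(2\sqrt s\|v\|_2-\|v\|_1),
$$

that is,

$$
\tfrac14\|v\|_W^2+\tfrac{\lambda_0}2\|v\|_1\le2\lambda_0\sqrt s\|v\|_2+Cs\eta_0^2 .
$$

If the last term on the right is the larger one, the claim follows. Otherwise $\|v\|_1\le8\sqrt s\|v\|_2$. For large $C_1$, (S.4) then gives $\|v\|_W^2\ge\phi_1\|v\|_2^2/2$. Hence $\|v\|_2\le C\lambda_0\sqrt s$, and the claim follows again. ∎

## S.2. Proof of Proposition 1

Fix $W$ and $j$. Write $w_i=w_{ij}$, $\sigma_i^2=u_i^\top\Gamma_iu_i$ and $G_B=\sum_{i\in B}g_i$. The vector $u_i$ is $\mathcal F_{t_{i-1}}$-measurable. Since $\|\nabla\Psi\|_1\le1$, the choice of $R_l$ gives

$$
\sum_lR_l\eta_l\le\theta,\qquad \|u_i\|_1\le\sum_lR_l\le\theta\min(\sqrt q,\eta_0^{-1}),\qquad \sigma_i^2\le K\theta^2/\eta_0^2. \tag{S.5}
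$$

**Lemma S.4.** *On a likely event,*

$$
\sum_{l=0}^JR_l\sum_{B\in\mathcal B_l}\|G_B\|_\infty\le Ck,\qquad\sum_{i\in W}w_i^2\le Ck,\qquad\frac1{|W|}\sum_{i\in W}\sigma_i^2\le\phi^{-1}+C\theta .
$$

*Proof. Step 1: a pathwise inequality.* Define

$$
D_{l,i}=\Psi(\eta_lG_{l,i}+\eta_lg_i)-\Psi(\eta_lG_{l,i})-\eta_l\langle\nabla\Psi(\eta_lG_{l,i}),g_i\rangle .
$$

We have $\Psi(0)=0$ and $\langle u_i,g_i\rangle=u_{ij}-w_i^2$, where $u_{ij}$ is the $j$th entry of $u_i$. Telescoping within blocks gives

$$
\sum_l\frac{R_l}{\eta_l}\sum_{B\in\mathcal B_l}\Psi(\eta_lG_B)=\sum_i(u_{ij}-w_i^2)+\sum_{i,l}\frac{R_l}{\eta_l}D_{l,i}.
$$

Moreover, $\Psi(z)\ge\|z\|_\infty-2\ell$ and $\sum_l2^lR_l/\eta_l=\eta_0^{-2}\sum_lR_l\eta_l\le\theta k/\ell$. Therefore

$$
\sum_lR_l\sum_{B\in\mathcal B_l}\|G_B\|_\infty\le2\theta k+\sum_i(u_{ij}-w_i^2)+\sum_{i,l}\frac{R_l}{\eta_l}D_{l,i}. \tag{S.6}
$$

*Step 2: one remainder.* Fix $l$ and $i$. Let $\pi$ be the distribution on the vectors $e\in\{\pm e_a\}$ with weights proportional to $\exp\langle e,\eta_lG_{l,i}\rangle$, and write $E_\pi$ for its expectation. It is $\mathcal F_{t_{i-1}}$-measurable, and $E_\pi e=\nabla\Psi(\eta_lG_{l,i})$. Put

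$$
z=\eta_l\sqrt{1+w_i^2},\qquad \chi=\frac{\langle e-E_\pi e,g_i\rangle}{\sqrt{1+w_i^2}},\qquad h(\pm e_a)=1+x_{ia}^2 .
$$

Then $e^{D_{l,i}}=E_\pi e^{z\chi}$ and $E_\pi\chi=0$. Since $g_{ia}^2\le(1+w_i^2)(1+x_{ia}^2)$, we also have $\chi^2\le2h+2E_\pi h$.

Let $K_1=16K$. Combine the inequalities

$$
e^{z\chi}\le1+z\chi+\tfrac12z^2\chi^2e^{z|\chi|},\qquad z|\chi|\le K_1z^2+\frac{\chi^2}{4K_1},\qquad \tfrac12\chi^2\le2K_1e^{\chi^2/(4K_1)} .
$$

They give

$$
\exp(D_{l,i}-K_1z^2)\le1+2K_1z^2H,\qquad H=E_\pi e^{\chi^2/(2K_1)} .
$$

By Jensen's inequality, $H\le(E_\pi e^{h/K_1})^2$ and $H^2\le E_\pi e^{h/(4K)}$. Lemma S.1(a) gives $\mathbb E_{i-1}H^2\le2$ and $\mathbb E_{i-1}w_i^4\le3K^2\sigma_i^4$. For $D'_{l,i}=D_{l,i}-K_1\eta_l^2(1+w_i^2)$, Cauchy–Schwarz now yields

$$
\mathbb E_{i-1}e^{D'_{l,i}}\le\exp\{C\eta_l^2(1+\sigma_i^2)\}.
$$

*Step 3: all remainders.* Let $\lambda=\ell/(\theta k)$. The numbers $\lambda R_l/\eta_l=2^{-l}R_l\eta_l/\theta$ sum to at most one. By Hölder's inequality and (S.5),

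$$
\mathbb E_{i-1}\exp\Big(\lambda\sum_l\frac{R_l}{\eta_l}D'_{l,i}\Big)\le\exp\{C\lambda\theta(1+\sigma_i^2)\}.
$$

Also, $\mathbb E_{i-1}w_i^2\ge\sigma_i^2$ and $\lambda\sigma_i^2\le K\theta$. Using $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we get

$$
\mathbb E_{i-1}e^{-\lambda w_i^2}\le\exp\{-\lambda(1-C\theta)\sigma_i^2\}.
$$

Put $\Sigma=\sum_{i\in W}\sigma_i^2$. By (S.1) with $x=4\ell$, it is likely that

$$
\sum_{i,l}\frac{R_l}{\eta_l}D_{l,i}\le K_1\theta\sum_iw_i^2+C\theta(k+\Sigma),\qquad \sum_iw_i^2\ge(1-C\theta)\Sigma-4\theta k. \tag{S.7}
$$

*Step 4: conclusion.* Lemma S.2 and (S.5) give $\phi\|u_i\|_2^2\le\sigma_i^2+2K\theta^2$. Hence

$$
u_{ij}\le\frac1{2\phi}+\frac\phi2\|u_i\|_2^2\le\frac1{2\phi}+\frac{\sigma_i^2}2+K\theta^2. \tag{S.8}
$$

Substituting (S.8) and the first bound of (S.7) into (S.6), we obtain

$$
\sum_lR_l\sum_{B\in\mathcal B_l}\|G_B\|_\infty+(1-K_1\theta)\sum_iw_i^2\le\frac{|W|}{2\phi}+\Big(\frac12+C\theta\Big)\Sigma+C\theta k .
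$$

The second bound of (S.7) turns this into $(\frac12-C\theta)\Sigma\le|W|/(2\phi)+C\theta k$, which is the third claim. The last display then gives the first two claims. ∎

If $\Gamma_i$ is invertible, (S.8) can be replaced by $u_{ij}\le\frac12(\Gamma_i^{-1})_{jj}+\frac12\sigma_i^2$. This proves the statement made after Proposition 1.

*Proof of Proposition 1.* Let $\mathcal E$ be the intersection, over all $W$ and $j$, of the events in (S.3) and Lemmas S.3 and S.4. The definition of $\hat\beta_{W,j}$ gives the identity

$$
|W|\hat\beta_{W,j}-\sum_{B\in\mathcal B_J}|B|\beta_{B,j}=\sum_{i\in W}w_i\xi_i+\sum_{B\in\mathcal B_J}\sum_{i\in B}w_i\rho_i(B)+\sum_{B\in\mathcal B_J}\langle G_B,\hat b-\beta_B\rangle .
$$

Since $\eta_J\ge(2s)^{-1/2}$, we have $\sqrt s\,\varepsilon2^{-J\alpha}\le\sqrt2A_J\eta_J\le\sqrt2r_n$. By (S.2), the sum on the left is therefore within $Ckr_n$ of $|W|\bar\beta_{W,j}$. By Cauchy–Schwarz, (S.3) and Lemma S.4, the second term on the right is at most $Ckr_n$ in absolute value.

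Let $B^+$ denote the parent of $B$. Because $G_B$ is additive over blocks, the third term equals

$$
\langle G_W,\hat b-\beta_W\rangle+\sum_{l=1}^J\sum_{B\in\mathcal B_l}\langle G_B,\beta_{B^+}-\beta_B\rangle .
$$

Lemma S.3 gives $\|\hat b-\beta_W\|_1\le C_\theta A_0$. Sparsity and (S.2) give $\|\beta_{B^+}-\beta_B\|_1\le8A_l$ for $B\in\mathcal B_l$. As $A_l=r_nR_l/\theta$, Lemma S.4 bounds the third term by $C_\theta kr_n$. This proves (a).

For (b), $u_i$ is predictable and $\langle X,U\rangle=0$, so Lemma S.1(b) applies to $w_i\xi_i$ with $A^2=\gamma_n\sigma_i^2$ and $A'=1$. By (S.5), $|\lambda_i|A\le2K\theta$. Thus

$$
\mathbb E_{i-1}e^{\pm\lambda_iw_i\xi_i}\le\exp\{\tfrac12\gamma_n(1+C\theta)\lambda_i^2\sigma_i^2\}.
$$

On $\mathcal E$, Lemma S.4 gives $\sum\lambda_i^2\sigma_i^2\le(\phi^{-1}+C\theta)\sum\lambda_i^2$. Apply (S.1) conditionally on $\mathcal F_t$. ∎

## S.3. Proof of Theorems 1 and 2

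*Theorem 1.* Apply Proposition 1(b) with $\lambda_i=\eta_0$ on one window, zero elsewhere, and $x=4\ell$. A union bound shows that $|W|^{-1}|\sum_{i\in W}w_{ij}\xi_i|\le C\eta_0$ for all $W$ and $j$, with probability at least $1-C/p$. Together with part (a) and $\|\bar\beta_W-\beta_t\|_\infty\le2\varepsilon$ for $t\in W$, this gives the first bound.

For the second bound, average part (a) over the windows and use part (b) with $\lambda_i=\sqrt{x/n}\le2\eta_0$. ∎

*Theorem 2(b).* If the maximum-norm error is less than $a/2$, every coordinate in $S_\tau(a)$ ranks above every coordinate outside $S_\tau$. Since $|S_\tau|\le s$, the claim follows from Theorem 1. ∎

*Theorem 2(a).* Here $a_n^*\asymp\varepsilon$, and $r_n=o(\varepsilon)$ by (2). Direct integration gives

$$
\int(a-L|t|^\alpha)_+^2\,dt=\frac{4\alpha^2}{(\alpha+1)(2\alpha+1)}\,a^{2+1/\alpha}L^{-1/\alpha}, \tag{S.9}
$$

so that $\phi n\int f^2=2\Lambda$. Let $F=\int\bar f^2$. Since $0\le f-\bar f\le2\theta^\alpha\varepsilon$ and $\varepsilon\int f\le C\int f^2$, we have $F\ge(1-C\theta^\alpha)\int f^2$.

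Write $\bar f_i$ for the value of $\bar f$ on $I_i$. On $\mathcal E$, uniformly in $j$,

$$
T_j=m_j+N_j+o(F),\qquad m_j=\int\bar f(t)\beta_{j,t}\,dt,\qquad N_j=\frac1n\sum_i\bar f_iw_{ij}\xi_i .
$$

Let $t_0=\tau-(a_n^*/L)^{1/\alpha}$ be the left endpoint of the support of $f$. For $0<z\le2$, apply Proposition 1(b) with $\lambda_i=z\bar f_i/V$. These weights are at most $C\varepsilon\le2\eta_0$ for small $\theta$. We obtain

$$
\mathbb P(\{|N_j|\ge zF\}\cap\mathcal E\mid\mathcal F_{t_0})\le2\exp\Big(-\frac{z^2nF}{2V}\Big)\le2\exp\{-z^2\Lambda(1-C\theta^\alpha-o(1))\}.
$$

Set

$$
z_1=\sqrt{\log s/\Lambda}+\zeta/4,\qquad z_2=\sqrt{\log(p/d)/\Lambda}+\zeta/4,
$$

so that $z_1+z_2=1+\zeta/2$. For small $\theta$, the probability bound is $o(1/s)$ at $z_1$ and $o(d/p)$ at $z_2$.

Consider $j\in S_\tau((1+\zeta)a_n^*)$. On the support of $f$, the path $\beta_j$ has constant sign and $|\beta_{j,t}|\ge(1+\zeta)f(t)$. Hence $|m_j|\ge(1+\zeta)F$. Moreover, $|\beta_{j,t_0}|\ge\zeta a_n^*>0$. So $j$ lies in $\operatorname{supp}(\beta_{t_0})$, which is $\mathcal F_{t_0}$-measurable and has at most $s$ elements. A conditional union bound shows that, with probability tending to one, all such $j$ satisfy

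$$
|T_j|/F\ge1+\zeta-z_1-o(1)=z_2+\zeta/2-o(1).
$$

Now consider $j\notin S_\tau$. On the support of $f$ we have $|\beta_{j,t}|\le a_n^*$, and at most $s$ coordinates are nonzero at any time. Therefore

$$
\sum_{j\notin S_\tau}|m_j|\le sa_n^*\int\bar f\le CsF,
$$

and at most $Cs/\zeta=o(d)$ of these coordinates have $|m_j|>\zeta F/4$. By Markov's inequality, only $o_{\mathbb P}(d)$ coordinates have $|N_j|\ge z_2F$.

Thus all but $o_{\mathbb P}(d)$ coordinates, counting $S_\tau$ among the exceptions, satisfy $|T_j|/F\le z_2+\zeta/4+o(1)$. With probability tending to one, every strong coordinate is among the $d$ largest. ∎

## S.4. Proof of Proposition 2

Let $z_i$ be the normalized increment of $Z^c$, with components $x_i$ and $y_i$. Let $\tilde z_i$ be the clipped observed increment, and put $M=\sqrt{8K\ell}$. By Lemma S.1(a), $\max_i\|z_i\|_\infty\le M$ with probability tending to one. On that event,

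$$
k_i:=\|\tilde z_i\tilde z_i^\top-z_iz_i^\top\|_{\max}\le2M\Big\{\frac{b_0}{\sqrt n}+\sqrt n\sum_{t\in I_i}\Big(\|\Delta Z_t\|_\infty\wedge\frac{2M}{\sqrt n}\Big)\Big\}.
$$

For $v\le1$ we have $y\wedge v\le v^{1-r}(y^r\wedge1)$. The right side therefore has expectation at most $C\kappa_n$.

Only a bounded number of windows are used at time $\tau$. On each of them, $\bar\kappa=|W|^{-1}\sum_{i\in W}k_i=O_{\mathbb P}(\kappa_n)$. Hence $\sqrt{qs}\,\bar\kappa=o_{\mathbb P}(\varepsilon)$ and $q\bar\kappa=o_{\mathbb P}(1)$. Also $\|\beta_t\|_1\le\sqrt{sK/\phi}$, because $\beta_t^\top C_t\beta_t\le K$. We check the three steps of the algorithm.

In Lemma S.3, the score at $\beta_W$ changes by at most $\bar\kappa(1+\|\beta_W\|_1)=o_{\mathbb P}(\eta_0)$ in maximum norm. The form $\|v\|_W^2$ changes by at most $\bar\kappa\|v\|_1^2$. Passing to the clipped norm in the term involving $\rho_i(W)$ costs $C\eta_0\sqrt{s\bar\kappa}\,\|v\|_1=o_{\mathbb P}(\eta_0)\|v\|_1$. The unused $\lambda_0\|v\|_1/4$ in the basic inequality absorbs both linear errors, and (S.4) acquires an extra term $\bar\kappa\|v\|_1^2$ with $s\bar\kappa=o_{\mathbb P}(1)$. So the lemma still holds, and $\|\hat b\|_1\le C\sqrt s$.

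In Lemma S.4, the vectors $u_i$ are now computed from $\tilde g_i=e_j-\tilde x_i\tilde x_i^\top u_i$. They are still predictable and satisfy (S.5). Keep the notation $w_i=u_i^\top x_i$ and $g_i=e_j-w_ix_i$, so that $\|\tilde g_i-g_i\|_\infty\le\sqrt q\,k_i$. Define $D_{l,i}$ at the clipped partial sums, with increment $g_i$. Since $\Psi$ is 1-Lipschitz in maximum norm, (S.6) holds with an extra term $2q|W|\bar\kappa=o_{\mathbb P}(k)$. Steps 2–4 are unchanged.

Finally, using clipped data in step 3 of the algorithm changes $\hat\beta_{W,j}$ by at most $\sqrt q(1+\|\hat b\|_1)\bar\kappa=o_{\mathbb P}(\varepsilon)$. Proposition 1 therefore holds on these windows with $r_n+o(\varepsilon)$ in place of $r_n$, on an event of probability tending to one. The proof of Theorem 2 applies. ∎

## S.5. Proof of Theorem 3

Let $a=(1-\zeta)a_n^*$, and in this proof let $f(t)=(a-L|t-\tau|^\alpha)_+$. Take $X$ and $U$ to be independent Brownian motions with $C_t=\phi I$ and $\langle U\rangle_t=t$. Let $\beta_t=f(t)\sum_{j\in S}e_j$, where $S$ is uniform among sets of size $s$. These models belong to $\mathcal P_n$ and satisfy $S_\tau(a)=S_\tau=S$.

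Let $f_i$ be the average of $f$ over $I_i$. Then

$$
y_i=f_i\sum_{j\in S}x_{ij}+\varsigma_i\epsilon_i,
$$

where the $\epsilon_i$ are standard normal and independent of the $x_i$. The variances $\varsigma_i^2\in[1,1+sa^2]$ do not depend on $S$.

Put $\chi_j=(f_ix_{ij}/\varsigma_i)_{i\le n}$, $b_i=\phi f_i^2/\varsigma_i^2$ and $\mu^2=\sum b_i$. Since $sa^2\to0$ and $n^{-\alpha}=o(a)$, (S.9) gives $\mu^2\sim2(1-\zeta)^{2+1/\alpha}\Lambda$.

Let $\mathcal L_S$ be the likelihood of $S$. Replacing $j\in S$ by $j'\notin S$ does not decrease it exactly when

$$
\langle\epsilon,\chi_{j'}-\chi_j\rangle\ge\tfrac12\|\chi_j-\chi_{j'}\|_2^2. \tag{S.10}
$$

The right side and $\hat\mu^2=\sum b_i\epsilon_i^2$ are both sums of independent $\chi_1^2$ variables with weights $b_i$. By Lemma 1 of Laurent and Massart [19], such a sum differs from $\mu^2$ by more than $2\|b\|_2\sqrt x+2\|b\|_\infty x$ with probability at most $2e^{-x}$. Here $\|b\|_\infty\le a^2\to0$ and $\mu^2\asymp\ell$. Taking $x=3\ell$ shows that all these sums are $\mu^2(1+o(1))$, with probability tending to one.

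Given $\epsilon$, the variables $Z_j=\langle\epsilon,\chi_j\rangle/\hat\mu$ are independent standard normals. Hence

$$
\min_{j\in S}Z_j\le-\sqrt{2\log s}+o_{\mathbb P}(\sqrt\ell).
$$

The number of $j'\notin S$ with $Z_{j'}\ge(1-\zeta/2)\sqrt{2\log(p/d)}$ is binomial, with mean at least $d(p/d)^{\zeta/2}$. It exceeds $N=d(p/d)^{\zeta/4}$ with probability tending to one. For these $j'$ and the minimizing $j$,

$$
Z_{j'}-Z_j\ge(1-\zeta/2)\sqrt{2\Lambda}-o_{\mathbb P}(\sqrt\ell),
$$

which implies (S.10) with probability tending to one.

Given the data, call a set $S$ *dominated* if some $j\in S$ has at least $N$ replacements that do not decrease the likelihood. We have shown that the true set is dominated with probability tending to one.

Fix a list $\hat S$ of size at most $d$. If $S\subseteq\hat S$ is dominated, at least $N-d$ of its replacements lie outside $\hat S$. Each resulting set $S'$ has exactly one element outside $\hat S$, so it arises from at most $d$ sets $S\subseteq\hat S$. Consequently,

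$$
\sum_{S\subseteq\hat S,\ S\text{ dominated}}\mathcal L_S\le\frac d{N-d}\sum_{S'}\mathcal L_{S'} .
$$

Integrate over the data and divide by $\binom ps$. The probability that the true set is both dominated and retained is at most $d/(N-d)\to0$. Hence the average retention probability tends to zero, uniformly in $\hat S$. ∎

## S.6. Proof of Theorem 4 and Corollary 1

For a function $f$ with $|f|\le1/2$, let $Q_{j,f}$ be the law of the data when $C_t=I$, $\beta_t=f(t)e_j$ and $\langle Y\rangle_t=t$. Write $Q_0$ for the case $f=0$, and $f_i$ for the average of $f$ over $I_i$.

By Mehler's formula, the density ratio of a standard Gaussian pair $(Z_1,Z_2)$ with correlation $\rho$ to an independent pair is $\sum_{r\ge0}\rho^rH_r(Z_1)H_r(Z_2)$, where the $H_r$ are the orthonormal Hermite polynomials. Thus

$$
1+\chi^2(Q_{j,f},Q_0)=\prod_i(1-f_i^2)^{-1}\le\exp\Big(2n\int f^2\Big). \tag{S.11}
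$$

*The models.* Put $s'=\lfloor(s-1)/2\rfloor\ge s/4$. Take $h=\lceil s\ell\rceil$ if $\alpha<1/2$ or if we are proving (b). Otherwise take $h=\lfloor\ell/\varepsilon^2\rfloor$. In both cases $s\ell\le h\le\ell/\varepsilon^2$. Set

$$
\rho=\sqrt{s'\ell/(32h)}\le\tfrac18,\qquad \omega_0=\tfrac16\sqrt{s'}L(h/n)^\alpha\le\rho .
$$

Then $\rho\omega_0\asymp s\varepsilon^2(h\varepsilon^2/\ell)^{\alpha-1/2}\asymp\delta_n$. For small $c$ we may therefore write $a=\rho\omega$ with $\omega\le\omega_0$.

For integers $0\le\nu\le\lceil n/h\rceil$, define

$$
\varphi_\nu(t)=\cos\{\tfrac\pi2(nt/h-\nu)\}\,\mathbf 1\{|nt/h-\nu|\le1\},
$$

so that $\sum_\nu\varphi_\nu^2=1$ on $[0,1]$.

Fix $j$. From the other coordinates form $2s'$ disjoint groups of common size $D\ge p/(8s')$. Assign $s'$ groups to even $\nu$ and the rest to odd $\nu$. Independently for each $\nu$, draw one coordinate uniformly from each of its groups. Let $V_\nu$ be the unit vector with entries $1/\sqrt{s'}$ at the drawn coordinates.

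Let $v_t=\sum_\nu\varphi_\nu(t)V_\nu$. For (b), omit from this sum the at most two indices with $\varphi_\nu(\tau)\ne0$. Put $\psi_t=\|v_t\|_2^2\le1$. Define a Gaussian model by

$$
C_t=I+\rho(e_jv_t^\top+v_te_j^\top),\qquad \beta_t=ae_j-\omega v_t,\qquad d\langle U\rangle_t/dt=1-\beta_t^\top C_t\beta_t .
$$

We check that it belongs to $\mathcal P_n$. The eigenvalues of $C_t$ lie in $[7/8,9/8]$, its diagonal entries are one, and $\beta_t^\top C_t\beta_t<1$. Over one sampling interval, $C_t$ changes by at most $\rho\pi/(2h)\le1/(15\ell)$ in operator norm. So Assumption 1 holds with $\Gamma_i=\{1-1/(13\ell)\}C_{t_{i-1}}$.

Next, $\|\beta_t\|_0\le2s'+1\le s$. Between times $u$ and $t$, each coordinate of $\beta$ changes by at most

$$
\frac{\omega}{\sqrt{s'}}\min\Big\{1,\frac{\pi n|t-u|}{2h}\Big\}\le\frac\pi{12}L|t-u|^\alpha .
$$

This gives Assumption 2.

*The likelihood.* The covariance density between $X$ and $Y$ is

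$$
C_t\beta_t=f(t)e_j+(a\rho-\omega)v_t,\qquad f(t)=a(1-\psi_t).
$$

Given the $V_\nu$, the increments are independent Gaussian vectors. The pair $(x_{ij},y_i)$ has a correlation matrix $\Xi_i$ with off-diagonal entry $f_i$, and the other covariates are standard normal. These two marginal laws are the same as under $Q_{j,f}$.

The cross-covariance between the other covariates and the pair is $\bar v_ib^\top$. Here $\bar v_i$ is the average of $v_t$ over $I_i$, and $b=(\rho,a\rho-\omega)^\top$. This matrix has rank one, so Mehler's formula applies to a single pair of linear forms.

Let $v'$ be an independent copy of $v$. Under $Q_{j,f}$, the product of the likelihood ratios of $v$ and $v'$ has expectation

$$
\prod_i\big(1-b^\top\Xi_i^{-1}b\,\langle\bar v_i,\bar v_i'\rangle\big)^{-1}\le\exp\Big(8\rho^2\sum_i\langle\bar v_i,\bar v_i'\rangle\Big),
$$

where we used $b^\top\Xi_i^{-1}b\le4\rho^2\le1/16$.

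On each $I_i$ only two consecutive indices $\nu$ are present, and they use disjoint groups. Also $n\int\varphi_\nu^2\le h$. Hence

$$
\sum_i\langle\bar v_i,\bar v_i'\rangle\le\frac h{s'}\sum_\nu N_\nu,
$$

where the overlaps $N_\nu=s'\langle V_\nu,V_\nu'\rangle$ are independent $\mathrm{Bin}(s',1/D)$ variables. There are at most $3n/h$ of them, and $8\rho^2h/s'=\ell/4$. The mixture $\bar P_j$ of our models therefore satisfies

$$
1+\chi^2(\bar P_j,Q_{j,f})\le\mathbb E\,p^{\sum_\nu N_\nu/4}\le\exp\Big(\frac{3n}h\,\frac{s'p^{1/4}}D\Big)\le\exp(24n^2p^{-3/4})\le\exp(24p^{-1/12}).
$$

So $\bar P_j$ and $Q_{j,f}$ are within total variation distance $Cp^{-1/24}$.

*Conclusion.* For any list of size at most $d$, some $j$ has $Q_0(j\in\hat S)\le d/p$.

In case (a), $\psi\equiv1$ and $Q_{j,f}=Q_0$. Thus $\bar P_j(j\in\hat S)\le d/p+Cp^{-1/24}\to0$.

In case (b), $\beta_\tau=ae_j$, so the beta-min condition holds. For small $c$,

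$$
2n\int f^2\le4ha^2\le8c^2s\delta_n^2\ell\le\ell/4 .
$$

By (S.11) and Cauchy–Schwarz, $Q_{j,f}(j\in\hat S)^2\le p^{1/4}d/p\to0$. Again $\bar P_j(j\in\hat S)\to0$. ∎

*Proof of Corollary 1.* We have $\delta_n/\varepsilon=(s/s_n^*)^{1\wedge(\alpha+1/2)}$, and $r_n\asymp\delta_n^+$ by (2). If $s=o(s_n^*)$, then $s=o(1/\varepsilon)$ and so $q/s^2\to\infty$. Part (i) now follows from Theorems 2(a) and 3, and part (ii) from Theorems 2(b) and 4(a).

The upper bounds in (iii) are Theorem 1. For the lower bounds, Theorem 4(a) shows that $\beta_j\equiv0$ cannot be distinguished from $\beta_j\equiv c\delta_n$. This gives the term $\delta_n$ for both targets. An estimator of $\beta_\tau$ with maximum-norm error below $a_n^*/4$ yields a list of size $s$ containing $S_\tau(a_n^*/2)$, so Theorem 3 with $d=s$ gives the term $\varepsilon$. Finally, (S.11) with $f\equiv c/\sqrt n$ gives the term $n^{-1/2}$. ∎
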